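# Large-multipole mixing and completeness of spheroidal modes in perturbed Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical-spheroidal and spheroidal-spheroidal mixing coefficients of Kerr quasinormal modes are known from numerical tables and from expansions in $c=a\omega$. Neither controls large multipole numbers $\ell$, because $c$ grows linearly with $\ell$. We prove that in this regime a spin-weighted spheroidal harmonic equals a spherical harmonic of an explicitly deformed angle, with error $O(1/\ell)$ uniformly in $m$, and we obtain analytical formulas for both sets of coefficients. At fixed $m$ and any nonzero subextremal spin, each mode spreads over a number of spherical multipoles proportional to $\ell$ and becomes orthogonal to its spherical counterpart. The existing argument for completeness of the harmonics of a fixed overtone appeals to the opposite behavior. We replace it with a proof. The mixing matrix is always Fredholm of index zero, and on any interval $[0,j_1)$ of spins where the modes vary analytically, the harmonics form a Riesz basis except possibly at isolated spins.

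## I. Introduction

Two families of angular functions are used to describe black-hole ringdown. Numerical simulations report the radiation in spin-weighted spherical harmonics ${}_sY_{\ell m}$. The perturbations of a Kerr black hole with mass $M$ and spin $j=a/M$ separate instead in spin-weighted spheroidal harmonics (SWSHs) ${}_sS_{\ell m}(c)$, where $c=a\omega$ [1]. With $x=\cos\theta$ and the factor $e^{im\phi}$ removed, these are the regular solutions of

$$
(H_0-c^2x^2+2scx)S=ES,\qquad
H_0=-\partial_x(1-x^2)\partial_x+\frac{m^2+s^2+2msx}{1-x^2}+\frac14 . \tag{1}
$$

Here $E={}_sA_{\ell m}+(s+\frac12)^2$, and ${}_sA_{\ell m}$ is the usual separation constant. Each quasinormal mode (QNM) has its own complex value $c_{\ell mn}=a\omega_{\ell mn}$, where $n$ is the overtone index [2].

The mismatch between the two families causes the mode mixing seen in merger simulations [3]. It is measured by the scalar products of the unit-normalized harmonics,

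$$
\mu_{\ell\ell'}=\langle S_{\ell'}(c'),Y_\ell\rangle,\qquad
\alpha_{\ell\ell'}=\langle S_{\ell'}(c'),S_\ell(c)\rangle,\qquad
\langle f,g\rangle=\int_{-1}^1f^*g\,dx , \tag{2}
$$

where we suppress $s$, $m$ and the overtone indices.

Press and Teukolsky found the leading small-$c$ correction to the harmonics [4], and selected overlaps were computed in [5]. Berti and Klein [6] tabulated and fitted both sets of coefficients as functions of $j$, reaching $\ell\le7$ and $n\le7$, and observed a roughly exponential decay with $|\ell-\ell'|$. Later work supplied spectral algorithms [7], new fits [8] and consistent phase conventions [9]. At large $\ell$ there are WKB formulas for the frequencies and separation constants [10, 11], and uniform approximations exist for real scalar prolate functions of fixed order [12]. We know of no corresponding results for the coefficients (2).

Large multipoles matter because they decide whether the mixing can be undone. At a single complex value of $c$, Finster and Smoller constructed a complete spectral decomposition [13]. Ringdown involves the family $\{S_\ell(c_{\ell mn})\}_\ell$, whose members solve different equations. London [14] argued that this family is complete and has a biorthogonal system, the adjoint-spheroidal harmonics, by considering the linear map $Y_\ell\mapsto S_\ell$. The conclusion has been applied to binary waveforms [15] and is quoted as established [9, 16]. The argument appeals to the closeness of $S_\ell$ to $Y_\ell$ at large $\ell$, expressed by the estimate $|\mu_{\ell\pm k,\ell}|\approx|sc/2\ell|^k/k!$.

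In this paper we determine the large-$\ell$ behavior and use it to address completeness. Our results are as follows.

1. We give an approximation of the SWSHs with error $O(1/\ell)$, valid for all $|m|\le\ell$ and for $\operatorname{Re}c$ of order $\ell$ (Theorem 1).
2. We derive explicit limits for $\mu$ and $\alpha$, and a closed formula for $\mu$ at fixed $m$ (Theorems 2–4). For Kerr QNMs with fixed $m,n$ and $0<j<1$ we find $\mu_{\ell\ell}=O(\ell^{-1/2})$, so the closeness of $S_\ell$ to $Y_\ell$ fails.
3. We prove that the harmonics of any fixed overtone are close to a different basis. When the modes vary analytically with $j$, they are themselves a Riesz basis for all but a discrete set of spins (Theorem 5).

Section II constructs the approximation and Section III applies it to the mixing coefficients. Section IV lists what remains open. The Appendix proves the property of the QNM frequencies needed at fixed $m$.

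## II. Spin-weighted spheroidal harmonics

We fix an integer $s$ and write $\lambda=\ell+\frac12$, with $\ell\ge\ell_0=\max(|m|,|s|)$. The real orthonormal functions $Y_\ell$ satisfy $H_0Y_\ell=\lambda^2Y_\ell$. With a suitable choice of signs,

$$
xY_\ell=F_{\ell+1}Y_{\ell+1}-\frac{ms}{\ell(\ell+1)}Y_\ell+F_\ell Y_{\ell-1},\qquad
F_\ell=\frac{\sqrt{(\ell^2-m^2)(\ell^2-s^2)}}{\ell\sqrt{4\ell^2-1}}, \tag{3}
$$

where only the first term is present for $\ell=0$. We set $\Lambda=H_0^{1/2}$ and $D=(1-x^2)\partial_x$, so that $D$ is the derivative with respect to $\operatorname{artanh}x$. The identity $D=x-\frac12[H_0,x]$ gives

$$
DY_\ell=-\ell F_{\ell+1}Y_{\ell+1}-\frac{ms}{\ell(\ell+1)}Y_\ell+(\ell+1)F_\ell Y_{\ell-1}. \tag{4}
$$

### A. A deformation of the polar angle

We use a Liouville transformation [17] with the spherical equation as comparison equation. Introduce the parameters

$$
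z=(z_1,z_2,z_3,z_4)=\lambda^{-2}\,(c^2,\;2sc,\;m^2+s^2,\;2ms)
$$

and the polynomials

$$
P(x)=(\varepsilon+z_1x^2-z_2x)(1-x^2)-z_3-z_4x,\qquad P_0(\xi)=1-\xi^2-z_3-z_4\xi .
$$

Let $\mathcal P$ be the compact set $0\le z_1\le\frac49$, $0\le z_3\le1$, $z_2=z_4=0$. It includes the cases in which the two turning points merge ($z_3=1$) or reach the poles ($z_3=0$).

**Lemma 1.** *There are functions $\varepsilon(z)$ and $\xi(x;z)$, holomorphic for $z$ in a complex neighborhood $\mathcal V$ of $\mathcal P$ and $x$ in a complex neighborhood of $[-1,1]$, such that $\xi(\pm1)=\pm1$ and*

$$
\rho^2P_0(\xi)=P(x),\qquad \rho\equiv\frac{(1-x^2)\,\xi'}{1-\xi^2}. \tag{5}
$$

*The map $\xi$ has a holomorphic inverse near $[-1,1]$. For real $z$ it is an increasing diffeomorphism of $[-1,1]$. If $z_1=z_2=0$, then $\varepsilon=1$ and $\xi=x$.*

*Proof.* We use Moser's homotopy method [18]. Let $P_t$, for $0\le t\le1$, be $P$ with $(\varepsilon,z_1,z_2)$ replaced by $(\varepsilon_t,tz_1,tz_2)$. If $z\in\mathcal P$ and $\max(z_3,1-tz_1)\le\varepsilon_t\le1$, then

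$$
P_t=(x_+^2-x^2)(d+tz_1x^2),\qquad 0\le x_+\le1,\qquad d=\varepsilon_t-tz_1(1-x_+^2)\ge\tfrac19 .
$$

The contour $\mathcal C$ at distance $\frac14$ from $[-1,1]$ therefore encloses exactly two zeros, and $\sqrt{P_t}$ is single valued on it. Moreover

$$
\oint_{\mathcal C}\frac{dx}{\sqrt{P_t}}=\pm2\int_0^\pi\frac{d\varphi}{\sqrt{d+tz_1x_+^2\cos^2\varphi}}\ne0 .
$$

Thus the average $\langle f\rangle_{P_t}=\oint fP_t^{-1/2}dx\big/\oint P_t^{-1/2}dx$ is holomorphic in the parameters near this region. Define $\varepsilon_t$ by

$$
\dot\varepsilon_t=-\langle z_1x^2-z_2x\rangle_{P_t},\qquad\varepsilon_0=1 .
$$

For $z\in\mathcal P$ we have $-z_1\le\dot\varepsilon_t\le0$, and the right side vanishes when $\varepsilon_t=z_3$, since then $x_+=0$. The solution therefore stays in the region up to $t=1$. It also exists for nearby complex $z$.

Put $h=\dot\varepsilon_t+z_1x^2-z_2x$, so that $\langle h\rangle_{P_t}=0$. On $\mathcal C$ the equation

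$$
2P_t\,g'+P_t'\,g=-h \tag{6}
$$

then has single-valued solutions $g=-\frac12P_t^{-1/2}\int hP_t^{-1/2}dx$. Exactly one satisfies $\oint g\,dx=0$, and it is holomorphic in the parameters.

When the two enclosed zeros are distinct, the primitive based at one of them also vanishes at the other. The resulting $g$ is holomorphic inside $\mathcal C$, so it is the solution just selected. Such parameters are dense, and Cauchy's formula shows that $g$ extends holomorphically inside $\mathcal C$ for all parameters.

Let $X_t(\xi)$ be the flow of $\dot X=(1-X^2)g(X)$ with $X_0=\xi$. By Eq. (6),

$$
\frac{d}{dt}\,\frac{P_t(X_t)(\partial_\xi X_t)^2}{(1-X_t^2)^2}
=\frac{(\partial_\xi X_t)^2}{1-X_t^2}\,\big(h+P_t'g+2P_tg'\big)=0 .
$$

For real $z$ the flow is real and fixes $\pm1$, so it consists of increasing diffeomorphisms of $[-1,1]$ up to $t=1$. Analytic dependence on initial data and parameters, together with compactness, extends it to complex neighborhoods. Take $\xi=X_1^{-1}$ and $\varepsilon=\varepsilon_1$. ∎

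The map can be computed by quadratures. If $x_+$ and $\xi_+$ are the right-hand turning points, Eq. (5) integrates to

$$
\int_x^{x_+}\frac{\sqrt P\,dx}{1-x^2}=\int_\xi^{\xi_+}\frac{\sqrt{P_0}\,d\xi}{1-\xi^2}. \tag{7}
$$

At the left-hand turning points this fixes $\varepsilon$. For $z=(\kappa^2,0,\nu^2,0)$ the right side is then $\pi(1-|\nu|)$, which is the Bohr–Sommerfeld rule of [11]. For $z_3=z_4=0$ the rule reads

$$
\int_0^\pi\sqrt{\varepsilon+z_1\cos^2\theta-z_2\cos\theta}\;d\theta=\pi . \tag{8}
$$

We write $\Gamma=1/(\rho\xi')$. After shrinking the neighborhoods, all these functions are bounded, and $\operatorname{Re}\rho$ and $\operatorname{Re}\Gamma$ are bounded below by a positive constant.

### B. A uniform approximation

For complex $c$ the deformed angle is complex, so we need a norm that controls small complex displacements. Let $\|f\|_t=\|e^{t\Lambda}f\|$.

**Lemma 2.** *The following hold uniformly in $m$.*

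*(i) If $g$ is holomorphic and bounded on a fixed neighborhood of $[-1,1]$, then $|\langle Y_\ell,gY_{\ell'}\rangle|\le C\sup|g|\,e^{-t_0|\ell-\ell'|}$ for some $t_0>0$. Hence multiplication by $g$ is bounded in $\|\cdot\|_t$ for $0\le t\le t_0/2$, and $[\Lambda,g]$ and $H_0^{-1}gH_0$ are bounded.*

*(ii) If $B_0>0$ and $t=18B_0/\lambda\le1$, then*

$$
B_0^k\,\|(D/\lambda)^kf\|\le k!\,2^{-k}\|f\|_t . \tag{9}
$$

*Proof.* (i) By Eq. (3), the matrix element vanishes for polynomials of degree less than $|\ell-\ell'|$. Such polynomials approximate $g$ on $[-1,1]$ with exponentially small error. The other claims follow by summing over diagonals.

(ii) By Eq. (4), $D$ is a sum of three weighted shifts with weights at most $\ell+1$. Hence $\|D^kf\|\le3^k\|(\Lambda+k)^kf\|\le k!\,(3e/t)^k\|f\|_t$. ∎

By (ii), if $\|f\|_t$ is finite and $|\beta(x)|\le B_0$, we may displace $\operatorname{artanh}x$ by $\beta/\lambda$ in the argument of $f$. The result is the Taylor series $\sum_k\beta^k(D/\lambda)^kf/k!$, whose $L^2$ norm is at most $2\|f\|_t$.

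**Theorem 1.** *Fix $s$ and $B$. For all sufficiently large $\ell$, all $|m|\le\ell$, and*

$$
|\operatorname{Re}c|\le\tfrac23\lambda,\qquad|\operatorname{Im}c|\le B, \tag{10}
$$

*the eigenvalue $E_\ell(c)$ continued from $c=0$ is simple. With a suitable phase for $S_\ell$,*

$$
|E_\ell-\lambda^2\varepsilon(z)|\le C,\qquad
\Big\|S_\ell-\frac{\Phi_\ell}{\|\Phi_\ell\|}\Big\|\le\frac C\lambda,\qquad
\Phi_\ell(x)\equiv\rho^{-1/2}\,Y_\ell\big(\xi(x;z)\big). \tag{11}
$$

*The constant $C$ and the threshold for $\ell$ depend only on $s$ and $B$.*

*Proof.* Under (10), $z\in\mathcal V$ for large $\ell$. The first step uses only $z\in\mathcal V$.

*Step 1: the transformed problem.* Substitute $\hat S=\rho^{-1/2}Z(\xi)$ and $E=\lambda^2\varepsilon+\tau$ in Eq. (1). Using Eq. (5) we obtain exactly

$$
(H_0-\lambda^2)Z=(W+\tau\Gamma)Z,\qquad
W=\tfrac14+\Gamma\Big\{\rho^{1/2}\big[(1-x^2)(\rho^{-1/2})'\big]'-\tfrac14\Big\}, \tag{12}
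$$

where $H_0$ now acts on $\xi$. The functions $W$ and $\Gamma$ are holomorphic and uniformly bounded near $[-1,1]$. We solve Eq. (12) on the real $\xi$ interval. A solution regular at both ends equals $(1-\xi)^{|m+s|/2}(1+\xi)^{|m-s|/2}$ times a function holomorphic near the interval, so it yields a regular solution of Eq. (1).

Fix $B_0$ and let $t=18B_0/\lambda$, so that $\|Y_\ell\|_t=O(1)$. Let $R$ be the inverse of $H_0-\lambda^2$ on the complement of $Y_\ell$, with $RY_\ell=0$. Its norm in $\|\cdot\|_t$ is at most $1/(2\lambda-1)$. For bounded $\tau$, Lemma 2(i) shows that iteration solves $Z=Y_\ell+R(W+\tau\Gamma)Z$, with

$$
\|Z-Y_\ell\|_t=O(1/\lambda). \tag{13}
$$

The remaining component of Eq. (12) is $\langle Y_\ell,WY_\ell\rangle+\tau\langle Y_\ell,\Gamma Y_\ell\rangle+O(1/\lambda)=0$. Since $\operatorname{Re}\Gamma$ is bounded below, Rouché's theorem gives exactly one root $\tau$ in a large fixed disc. It is holomorphic in $c$, and at $c=0$ it gives $E=\lambda^2$ and $Z=Y_\ell$.

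*Step 2: return to real $x$.* Let $z_0\in\mathcal V$ satisfy $|z-z_0|=O(1/\lambda)$. Denote its functions by $\xi_0,\rho_0,\Gamma_0$, and put $U_0f=\rho_0^{-1/2}f(\xi_0)$. Define, as a function of $\xi_0$,

$$
\beta=\lambda\,(\operatorname{artanh}\xi-\operatorname{artanh}\xi_0).
$$

The ratios $(1\pm\xi)/(1\pm\xi_0)$ are holomorphic and equal to $1+O(1/\lambda)$. Hence $\beta$ is holomorphic and bounded near $[-1,1]$, and we choose $B_0\ge\sup|\beta|$. Equations (9) and (13), with $\rho/\rho_0=1+O(1/\lambda)$, give in $L^2$

$$
U_0^{-1}\hat S_\ell=\sum_{k\ge0}\frac{\beta^k}{k!}\Big(\frac D\lambda\Big)^kY_\ell+O(1/\lambda). \tag{14}
$$

The $k$th term is $O(2^{-k})$, and the same formula holds for $U_0^{-1}\Phi_\ell$.

Under (10) we may take for $z_0$ the real parameter belonging to $\operatorname{Re}c$. Then $U_0$ and its inverse are uniformly bounded, so $\|\hat S_\ell\|=O(1)$ and $\|\hat S_\ell-\Phi_\ell\|=O(1/\lambda)$. Finally, Cauchy's theorem gives

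$$
\int_{-1}^1\hat S_\ell^2\,dx=\int_{-1}^1Z^2\,\Gamma\,d\xi=\langle Y_\ell,\Gamma Y_\ell\rangle+O(1/\lambda),
$$

which is bounded away from zero. This bounds $\|\hat S_\ell\|$ from below. It also excludes a Jordan chain, which would force $\int\hat S_\ell^2dx=0$. Setting $S_\ell=\hat S_\ell/\|\hat S_\ell\|$ completes the proof. ∎

We keep this phase convention below.

## III. Mixing coefficients

By Theorem 1 and Parseval's identity, replacing $S_{\ell'}$ by $\Phi_{\ell'}/\|\Phi_{\ell'}\|$ reproduces the whole column $(\mu_{\ell\ell'})_\ell$ with root-sum-square error $O(1/\ell')$. We now make the coefficients explicit.

For Kerr QNMs with fixed $m$, $n$ and $j<1$, the Appendix proves that

$$
c_{\ell mn}=\kappa\lambda+\gamma+O(1/\lambda), \tag{15}
$$

with $0<\kappa<0.22$ when $j>0$. More generally, with $\lambda'=\ell'+\frac12$, we consider the limit

$$
\ell'\to\infty,\qquad \frac m{\lambda'}\to\nu,\qquad\frac{\operatorname{Re}c'}{\lambda'}\to\kappa\in(-\tfrac23,\tfrac23),\qquad\operatorname{Im}c'\to y . \tag{16}
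$$

The WKB frequencies of [11] have this form when $m$ grows with $\ell'$. Our proofs use only (16).

Suppose $|\nu|<1$. In the limit, $P=(\varepsilon+\kappa^2x^2)(1-x^2)-\nu^2$ has real zeros $\pm x_+$. Between them define

$$
w=\pi\,\frac{\int_x^{x_+}P^{-1/2}dx}{\int_{-x_+}^{x_+}P^{-1/2}dx},\qquad
G=\kappa\int_x^{x_+}\frac{x^2-\langle x^2\rangle_P}{\sqrt P}\,dx,\qquad
N(y)=\int_0^\pi\cosh(2yG)\,dw .
$$

**Lemma 3.** *Assume (16) with $|\nu|<1$. Let $\ell=\ell'+k$ with $k$ fixed, and let $c-\operatorname{Re}c'\to\delta\in\mathbb C$. For every continuous $g$,*

$$
\langle\hat S_{\ell'}(c'),g\,\hat S_\ell(c)\rangle\to\frac1\pi\int_{-x_+}^{x_+}g(x)\cos\big[kw+(\delta+iy)G\big]\frac{dx}{\sqrt P}. \tag{17}
$$

*Proof.* Apply Eq. (14) to both modes, with $z_0$ the real parameter of $(\ell',m,\operatorname{Re}c')$. For the unprimed mode,

$$
\lambda(z-z_0)\to(2\kappa\delta-2k\kappa^2,\;0,\;-2k\nu^2,\;0), \tag{18}
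$$

so $\beta$ converges uniformly to the derivative of $\operatorname{artanh}\xi$ in this direction. The primed mode is the case $k=0$, $\delta=iy$.

Identify $Y_{\ell'+q}$ with $e^{iq\varphi}$ in $L^2(d\varphi/2\pi)$, and put $\xi_+=\sqrt{1-\nu^2}$. By Eq. (3), multiplication by $\xi$ converges strongly to $\xi_+\cos\varphi$, and continuous functions of $\xi$ converge accordingly. By Eq. (4), $D/\lambda$ converges to $-i\xi_+\sin\varphi$ on trigonometric polynomials. Dominated convergence in Eq. (14) gives

$$
U_0^{-1}\hat S_\ell\to e^{i\Theta},\qquad\Theta(\varphi)=k\varphi-\xi_+\sin\varphi\;\beta(\xi_+\cos\varphi). \tag{19}
$$

To identify $\Theta$, multiply Eq. (7) with $s=0$ by $\lambda$. Differentiate it at fixed $x$ and $m$ in the direction $(d\lambda,dc)=(k,\delta)$, which corresponds to (18). The turning points contribute no boundary terms. For $0<\varphi<\pi$ the right side gives $\Theta$, and the left side gives $\int_x^{x_+}(C_1+\kappa\delta x^2)P^{-1/2}dx$ with a constant $C_1$. The value $\Theta(\pi)=k\pi$ fixes $C_1$, so $\Theta=kw+\delta G$.

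Let $\Theta_0$ be the phase of the primed mode. Changing variable from $x$ to $\xi_0$ introduces the weight $\Gamma_0$, so the scalar product tends to $\frac1{2\pi}\int_{-\pi}^\pi g\,\Gamma\,e^{i(\Theta-\Theta_0^*)}d\varphi$. Both phases are odd in $\varphi$, and Eq. (5) gives $\Gamma\,|d\varphi|=|dx|/\sqrt P$. This yields Eq. (17). ∎

### A. The spherical-spheroidal mixing coefficients

**Theorem 2.** *Assume (16).*

*(i) If $|\nu|<1$, then for every bounded continuous $f$,*

$$
\sum_\ell f(\ell/\ell')\,|\mu_{\ell\ell'}|^2\to\frac1{N(y)}\int_0^\pi f\big(\sqrt{\varepsilon+\kappa^2x^2}\big)\cosh(2yG)\,dw . \tag{20}
$$

*(ii) If $\ell=|m|+k$ and $\ell'=|m|+k'$ with $k,k'$ fixed, then*

$$
\mu_{\ell\ell'}\to\sqrt\sigma\int_{-\infty}^{\infty}h_k(u)\,h_{k'}(\sigma u)\,du,\qquad\sigma=(1-\kappa^2)^{1/4}, \tag{21}
$$

*where $h_k$ are the orthonormal Hermite functions. For $k=k'=0$ the limit is $\sqrt{2\sigma/(1+\sigma^2)}$.*

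*Proof.* (i) Write $S=S_{\ell'}$, $\lambda=\lambda'$ and $f_0=\varepsilon+\kappa^2x^2$. Equations (1) and (11) give $(H_0/\lambda^2-f_0)S\to0$. For nonreal $\zeta$ put $g=1/(f_0-\zeta)$. We have

$$
[H_0,g]=-2g'D-[(1-x^2)g']',\qquad\|DS\|^2\le\langle S,H_0S\rangle=O(\lambda^2).
$$

It follows that $(H_0/\lambda^2-\zeta)gS-S\to0$, and hence

$$
\langle S,(H_0/\lambda^2-\zeta)^{-1}S\rangle-\langle S,gS\rangle\to0 .
$$

The first term is the Stieltjes transform of the probability measure with weights $|\mu_{\ell\ell'}|^2$ at the points $(\ell+\frac12)^2/\lambda^2$. Lemma 3 with $k=0$ and $\delta=iy$ gives the limit of the second term. Convergence of Stieltjes transforms to that of a probability measure implies weak convergence, which is Eq. (20).

(ii) Take $z_0=((\operatorname{Re}c'/\lambda')^2,0,1,0)$. Now $F_{\ell'+q}\to0$ for fixed $q$, so only the first term of Eq. (14) survives, and $\hat S_{\ell'}=U_0Y_{\ell'}+o(1)$. In the limit $\varepsilon=1$, $P=-x^2(1-\kappa^2+\kappa^2x^2)$ and $P_0=-\xi^2$. Equation (5) gives $\xi_0(0)=0$ and $\xi_0'(0)\to\sigma$. The classical Jacobi-to-Hermite limit states that $Y_{|m|+k}(x)-|m|^{1/4}h_k(\sqrt{|m|}\,x)\to0$ in $L^2$. Rescaling $x$ and normalizing gives Eq. (21). ∎

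For $\kappa\neq0$ and $|\nu|<1$, a spheroidal mode therefore fills the band

$$
\sqrt\varepsilon\le\ell/\ell'\le\sqrt{\varepsilon+\kappa^2x_+^2}.
$$

The limiting distribution has no atoms, so $\max_\ell|\mu_{\ell\ell'}|\to0$. Since each column has unit norm, the exponential decay in $|\ell-\ell'|$ observed at low multipoles in [6] cannot hold uniformly.

### B. The spheroidal-spheroidal mixing coefficients

**Theorem 3.** *Under the hypotheses of Lemma 3,*

$$
\alpha_{\ell'+k,\ell'}\to\frac{\int_0^\pi\cos[kw+(\delta+iy)G]\,dw}{\sqrt{N(y)\,N(\operatorname{Im}\delta)}} . \tag{22}
$$

*Proof.* Use Eq. (17) with $g=1$ for the scalar product and for each of the two norms. ∎

When $c=c'^*$ we have $\delta=-iy$, and Eq. (22) vanishes for $k\ne0$. This agrees with the exact biorthogonality at fixed $c$.

For small $\kappa$ we have $G\simeq\frac14\kappa(1-\nu^2)\sin2w$. For the real sequence $c=\kappa\lambda$ at fixed $m$, the limit of $\alpha_{\ell'+2,\ell'}$ is then $-\kappa^2/4$ to leading order. Thus modes with different $\ell$ do not become orthogonal, even without damping.

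### C. Closed formulas for the mixing coefficients

At fixed $m$ we can resolve the individual coefficients inside the band. In this subsection $\lambda=\ell'+\frac12$, and $c$ is the parameter of $S_{\ell'}$. Put

$$
p(\theta)=\sqrt{E_*+c^2\cos^2\theta-2sc\cos\theta},\qquad E_*=\lambda^2\varepsilon(z_1,z_2,0,0).
$$

By Eq. (8), $E_*$ solves $\int_0^\pi p\,d\theta=\pi\lambda$.

**Theorem 4.** *Fix $s$, $m$ and $B$. Uniformly in real $\theta$ and in the region (10),*

$$
\sum_k\mu^*_{\ell'+k,\ell'}\,e^{ik\theta}=\mathcal N\sqrt{\frac\lambda{p(\theta)}}\;\exp\Big(i\int_0^\theta(p-\lambda)\,d\theta\Big)+O(1/\lambda). \tag{23}
$$

*The constant $\mathcal N$ is fixed, up to a phase, by requiring unit mean square.*

*Proof.* Define $\mathcal IY_\ell=e^{i(\ell+1/2)\theta}$ on $[-\pi,\pi]$, and let $\chi=\mathcal IS_{\ell'}$. The map $\mathcal I$ is a multiple of an isometry and turns $H_0$ into $-\partial_\theta^2$. At fixed $m$, the coefficients in Eq. (3) equal $(\frac12,0,\frac12)+O(\ell^{-2})$. Hence $(\mathcal Ix^q-\cos^q\theta\,\mathcal I)H_0$ is bounded for $q=1,2$.

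Equation (1) gives $S=gH_0S$ with $g=(E+c^2x^2-2scx)^{-1}$. This function is holomorphic and $O(\lambda^{-2})$ near $[-1,1]$, because $\varepsilon\ge\frac59$ on $\mathcal P$. Lemma 2(i) then gives $\|H_0^{-1}S\|=O(\lambda^{-2})$. Also $E=E_*+O(1)$, since $z_3,z_4=O(\lambda^{-2})$. Applying $\mathcal I$ to Eq. (1), we obtain

$$
\|\chi''+p^2\chi\|=O(1).
$$

The functions $\chi_\pm=(\lambda/p)^{1/2}\exp(\pm i\int_0^\theta p)$ have moduli bounded above and below, because $\operatorname{Im}p=O(1)$. They solve a common equation $\chi_\pm''+[p^2+O(1)]\chi_\pm=0$, and their Wronskian has modulus $2\lambda$. Variation of constants gives, uniformly in $\theta$,

$$
\chi=C_+\chi_++C_-\chi_-+O(1/\lambda).
$$

One integration by parts gives $\int\chi_-^*\chi_+d\theta=O(1/\lambda)$, so $C_\pm=O(1)$. The function $\chi_-^*e^{i(\ell+1/2)\theta}$ is periodic by the choice of $E_*$. Two integrations by parts bound its integral by $C(\lambda+\ell)^{-2}$. Summing over $\ell\ge\ell_0$ gives $\int\chi_-^*\chi\,d\theta=O(1/\lambda)$, and so $C_-=O(1/\lambda)$. Dividing by $e^{i\lambda\theta}$ gives Eq. (23). ∎

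Two consequences follow. First, expanding the square root gives

$$
p-\lambda=\frac{c^2\cos2\theta}{4\lambda}-\frac{sc\cos\theta}{\lambda}+O\Big(\frac{|c|^2+|c|^4}{\lambda^3}\Big).
$$

The generating function of the Bessel functions then yields

$$
\mu^*_{\ell'+k,\ell'}=\mathcal N\sum_{q\in\mathbb Z}J_q\Big(\frac{c^2}{8\lambda}\Big)\,J_{k-2q}\Big(-\frac{sc}\lambda\Big)+O\Big(\frac1\lambda+\frac{|c|^4}{\lambda^3}\Big). \tag{24}
$$

The linear terms $\mp sc/2\lambda$ for $k=\pm1$ and $\pm c^2/16\lambda$ for $k=\pm2$ are the large-$\ell$ Press–Teukolsky values. The estimate of [14] quoted in the Introduction is the leading term of $J_k(-sc/\lambda)$. It omits the first Bessel factor, whose argument grows like $\kappa^2\lambda/8$ along a QNM sequence. Since $\kappa<0.22$, this argument reaches unity only beyond $\ell'\approx160$, which explains why the spreading is not seen in existing tables.

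Second, suppose that Eq. (15) holds with $\kappa\ne0$. Then $\mu^*_{\ell'\ell'}$ is, up to $O(1/\lambda)$, an oscillatory integral with phase $\lambda\int_0^\theta(\sqrt{\varepsilon+\kappa^2\cos^2\theta}-1)\,d\theta$ and an amplitude with bounded derivatives. The square root has mean one, so it takes the value one only strictly between its extrema. The stationary points are therefore nondegenerate, and

$$
\mu_{\ell'\ell'}=O(\lambda^{-1/2}),\qquad\|S_{\ell'}-Y_{\ell'}\|\to\sqrt2 , \tag{25}
$$

in any phase convention.

### D. Inverting the mixing matrix

A Riesz basis is the image of an orthonormal basis under a bounded operator with bounded inverse. Every square-integrable function has a unique, unconditionally convergent expansion in it, with coefficients given by a biorthogonal system.

We now fix $s$, $m$ and $n$, and write $S_\ell=S_\ell(c_{\ell mn})$. By a mode we mean the pair $(\omega_{\ell mn},{}_sA_{\ell mn})$, labeled by continuation from $j=0$.

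**Theorem 5.** *(i) For every $0\le j<1$, the matrix $\mu$ is a bounded Fredholm operator of index zero. The following are equivalent: $\{S_\ell\}$ is complete; it has a biorthogonal system; it is a Riesz basis; $\mu$ is invertible. In all cases, replacing finitely many of the $S_\ell$ gives a Riesz basis.*

*(ii) If the modes are continuous at $j=0$, then $\{S_\ell\}$ is a Riesz basis for all sufficiently small $j$.*

*(iii) If the modes are analytic in $j$ on $[0,j_1)$, with $j_1\le1$, then $\{S_\ell\}$ is a Riesz basis for all $j\in[0,j_1)$ outside a set with no accumulation point in $[0,j_1)$.*

On any compact interval of subextremal spins, the Appendix proves analyticity for all but finitely many $\ell$. For the remaining modes it follows from the implicit function theorem as long as they stay nondegenerate roots of the radial and angular eigenvalue conditions, with $\operatorname{Re}\omega>0$.

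*Proof.* We first find a Riesz basis that is close to the $\hat S_\ell$. We then argue as in Bari's theorem on quadratically close systems [19].

*Step 1: a comparison basis.* Take the same $z_0=(\kappa^2,0,0,0)$ for every $\ell$. By Eq. (15),

$$
\lambda(z-z_0)=(2\kappa\gamma,\,2s\kappa,\,0,\,0)+O(1/\lambda).
$$

In Eq. (14) we may therefore replace $\beta$ by its $\ell$-independent limit, at a cost $O(1/\lambda)$. With this $\beta$, define

$$
\mathcal A=\beta D\Lambda^{-1}.
$$

This operator is independent of $\ell$, and it is bounded by Eq. (4). For $f_k=\beta^k(D/\lambda)^kY_\ell$, direct calculation gives

$$
\mathcal Af_k-f_{k+1}=\lambda^{-1}\big[k\,(D\beta)f_k-\mathcal A(\Lambda-\lambda)f_k\big]. \tag{26}
$$

Choose $B_0$ larger than $\sup|\beta|$ and $\|[\Lambda,\beta]\|$. Then $\|[\Lambda,\beta^k]\|\le kB_0^k$. Moreover $D^kY_\ell$ contains only multipoles within $k$ of $\ell$. By Eq. (9), the right side of Eq. (26) has norm at most $Ck\,k!\,2^{-k}/\lambda$.

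Consequently $f(u)=\sum_ku^kf_k/k!$ satisfies $f'=\mathcal Af+O(1/\lambda)$ on $0\le u\le1$, with $f(0)=Y_\ell$. Integrating this equation and using Eq. (14), we find

$$
U_0^{-1}\hat S_\ell=e^{\mathcal A}Y_\ell+O(1/\lambda). \tag{27}
$$

Both $U_0$ and $e^{\mathcal A}$ are invertible, so $\{U_0e^{\mathcal A}Y_\ell\}$ is a Riesz basis.

*Step 2: the Fredholm property.* For the finitely many remaining $\ell$, let $\hat S_\ell$ be the eigenfunction with leading Frobenius coefficient one at $x=1$. Define

$$
KY_\ell=e^{-\mathcal A}U_0^{-1}\hat S_\ell-Y_\ell .
$$

By Eq. (27), $\sum_\ell\|KY_\ell\|^2<\infty$, so $K$ is Hilbert–Schmidt. The map $Y_\ell\mapsto\hat S_\ell$ is

$$
T=U_0\,e^{\mathcal A}\,(1+K), \tag{28}
$$

which is Fredholm of index zero. Its matrix is the complex conjugate of $\mu$, up to the column factors $\|\hat S_\ell\|$, which are bounded above and below.

Completeness means that $T$ has dense range. A biorthogonal system forces $T$ to be injective. For a Fredholm operator of index zero, either property implies invertibility, and invertibility implies all four statements in (i). Setting finitely many columns of $K$ to zero makes $\|K\|<1$, which proves the last claim of (i).

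*Step 3: dependence on the spin.* The factor $U_0$ is invertible for every real $j$, so only $K$ needs to be followed. Fix a real spin $j_0$. By the Appendix, Eq. (15) holds uniformly and holomorphically in a complex disc around $j_0$ that is independent of $\ell$. On a small enough disc $z_0(j)\in\mathcal V$.

Equations (14) and (27) remain valid there. Indeed their derivation did not require $z_0$ to be real, provided $U_0^{-1}\hat S_\ell$ means $\rho_0^{1/2}\hat S_\ell$ evaluated by analytic continuation at $x=\xi_0^{-1}(\xi)$, for real $\xi$. The columns $KY_\ell$ with large $\ell$ are thus holomorphic in $j$ and uniformly $O(1/\ell)$.

Each remaining $\hat S_\ell$ is a fixed endpoint factor times an entire function of $x$. That function is continuous, or analytic, in $j$ whenever the mode is. Hence $K(j)$ is continuous at $j=0$ in Hilbert–Schmidt norm in case (ii), and holomorphic near each $j_0$ in case (iii).

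At $j=0$ we have $S_\ell=Y_\ell$ up to phases, so $1+K(0)$ is invertible. This proves (ii). In case (iii), the analytic Fredholm theorem [19] shows that near each $j_0$ the basis property either fails for all spins or fails only at isolated ones. The spins $j_0$ of the first kind form an open and closed subset of $[0,j_1)$ that does not contain $0$. This subset is therefore empty. ∎

Invertibility of $\mu$ does not make its square truncations stable.

**Corollary.** *For $0<j<1$, the smallest singular value of $(\mu_{\ell\ell'})_{\ell,\ell'\le L}$ tends to zero as $L\to\infty$.*

*Proof.* Take $\ell'=L$ and a finite sum $\Psi=\sum_{k\le0}v_k\hat S_{L+k}$. By Eq. (15), $\delta=k\kappa+iy$ and $\nu=0$, so the direction (18) is independent of $k$. Equation (19) gives $U_0^{-1}\Psi\to v(\varphi)e^{i\Theta_0}$, with $v=\sum v_ke^{ik\varphi}$. In particular, $\lim\|\Psi\|^2$ is comparable to $\sum|v_k|^2$, with constants independent of $v$.

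The proof of Theorem 2(i) applies to $\Psi$ with the additional weight $|v|^2$. By Eq. (8), $\varepsilon+\kappa^2x^2>1$ near $\varphi=0$, where $x=1$. If we concentrate $v$ there, the limiting fraction of $\|\Psi\|^2$ in multipoles $\ell\le L$ becomes arbitrarily small. ∎

## IV. Conclusions

We have extended the dictionary between spherical and spheroidal modes to arbitrarily large multipoles. At fixed $m$ and $n$, the map between the two families consists of a change of polar angle, the exponential of a bounded operator, and a Hilbert–Schmidt correction, Eq. (28). The change of angle spreads each mode over a growing band of spherical multipoles. Because it is invertible, completeness survives, and the adjoint-spheroidal harmonics proposed in [14] exist under the conditions of Theorem 5.

Several questions remain. We have not computed the constants in the error terms, so our formulas do not replace numerical values at low $\ell$. We have not shown that the exceptional set in Theorem 5 is empty, nor that the low modes stay analytic up to $j=1$. When $m$ grows with $\ell$, the application of Theorems 1–3 to Kerr QNMs relies on the WKB frequencies of [11]. It would also be useful to obtain Riesz bounds uniform in $m$, and to study the limits $n\to\infty$ and $j\to1$.

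## Appendix: Large-multipole frequencies at fixed $m$

The expansion (15) is the known eikonal law [10, 11]. We derive it here because Theorem 5 needs a remainder that is holomorphic in the spin. The method is complex scaling at the top of the potential barrier, as used for spherical black holes in [20].

Set $M=1$ and $\Delta=r^2-2r+a^2$, with larger root $r_+$. Define

$$
b=\min_{r>r_+}\frac{r^2+a^2}{\sqrt\Delta},\qquad
\frac\pi\Omega=\int_0^\pi\sqrt{b^2-a^2\sin^2\theta}\,d\theta,\qquad\kappa=a\Omega .
$$

The minimum is nondegenerate. It lies at the unique root $r_0>r_+$ of $r^3-3r^2+a^2r+a^2$, and $1+\sqrt2\le r_0\le3$. For $r$ in this range, $(r^2+a^2)/\sqrt\Delta$ decreases with $a^2$. Comparison with $a=1$ gives $b\ge2+2\sqrt2$, so $\kappa\le(b^2-1)^{-1/2}<0.22$.

**Proposition.** *Fix $s,m,n$ and $j_0\in[0,1)$. There is a complex disc around $j_0$ on which, for all large $\ell$,*

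$$
\omega_{\ell mn}=\lambda\Omega+\delta_n+O(1/\lambda)
$$

*uniformly, with $\omega_{\ell mn}$, $\Omega$ and $\delta_n$ holomorphic in $j$.*

*Proof.* Write the radial Teukolsky function [1] as $\Delta^{-(s+1)/2}u$, and put $K_r=(r^2+a^2)\omega-am$. The radial equation is $u''+\Delta^{-2}Qu=0$, with

$$
Q=K_r^2-2is(r-1)K_r+\Delta\,(4is\omega r-{}_sA_{\ell m}-a^2\omega^2+2am\omega-s-1)-(s^2-1)(r-1)^2 .
$$

Let $\omega=\lambda\Omega+\delta$ with $\delta$ bounded. Step 1 of Theorem 1 supplies $E=\lambda^2\varepsilon(z)+O(1)$, holomorphic in $(j,\delta)$. At $z=(\kappa^2,0,0,0)$, Eq. (8) gives $\varepsilon+\kappa^2=b^2\Omega^2$ and $\partial\varepsilon/\partial z_1=-\langle x^2\rangle_P$. Therefore

$$
Q=\lambda^2Q_0+\lambda Q_1+Q_2,\qquad Q_0=\Omega^2[(r^2+a^2)^2-b^2\Delta].
$$

The $Q_i$ are polynomials in $r$ of degree at most four, with uniformly bounded holomorphic coefficients. The polynomial $Q_1$ is independent of $\ell$ and affine in $\delta$, with

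$$
\partial_\delta Q_1(r_0)=2\Omega\,\Delta(r_0)\,\big[b^2-a^2(1-\langle x^2\rangle_P)\big]\ne0 . \tag{A1}
$$

For real $j$, the only zero of $Q_0$ on $[r_+,\infty)$ is the double zero $r_0$. Define $\zeta$ by $\zeta^2/2=\int_{r_0}^r\sqrt{Q_0}\,dr/\Delta$, where $\zeta$ and $\sqrt{Q_0}$ have the sign of $r-r_0$. This maps $(r_+,\infty)$ analytically onto $\mathbb R$.

The inverse continues to a thin double sector around the real $\zeta$ axis, and to complex $j$ near $j_0$. On compact sets this follows from analyticity. Near the horizon, $r-r_+$ is a holomorphic function of $e^{-k_+\zeta^2}$, where $k_+>0$ for real $j$. Near infinity, $\zeta^2/2-\Omega(r+2\log r)$ is holomorphic in $1/r$.

The function $v=(d\zeta/dr)^{1/2}u$ satisfies

$$
v''+(\lambda^2\zeta^2+\lambda V_1+V_2)\,v=0,\qquad
V_1=\zeta^2\frac{Q_1}{Q_0},\qquad V_2=\zeta^2\frac{Q_2}{Q_0}+\tfrac12\{r,\zeta\},
$$

where $\{r,\zeta\}$ is the Schwarzian derivative. The behavior of $r(\zeta)$ at the two ends shows that $V_1$ and $V_2$ are $O(1+|\zeta|^2)$ in the sector.

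The ingoing solution at the horizon and the outgoing solution at infinity both behave as $\exp[i(\lambda+O(1))\zeta^2/2]$, up to powers of $\zeta$. On the line $\zeta=e^{i\vartheta}t/\sqrt\lambda$, with small fixed $\vartheta>0$, these solutions decay and the others grow. The QNM condition is therefore that

$$
(\mathcal H-\mathcal B)v=V_1(0)\,v,\qquad\mathcal H=-e^{-2i\vartheta}\partial_t^2-e^{2i\vartheta}t^2,
$$

has a nonzero solution in $L^2(dt)$. Here

$$
\mathcal B=V_1-V_1(0)+V_2/\lambda=\lambda^{-1/2}e^{i\vartheta}V_1'(0)\,t+O\big((1+t^2)/\lambda\big).
$$

The rotated oscillator $\mathcal H$ is closed on $\{v:v'',\,t^2v\in L^2\}$ and has compact resolvent. Its eigenvalues $-i(2n+1)$ are simple, and its eigenfunctions have definite parity [21]. The perturbation $\mathcal B$ maps this domain to $L^2$ with norm $O(\lambda^{-1/2})$, and its leading term is odd. Analytic perturbation theory [22] then gives a simple eigenvalue $-i(2n+1)+O(1/\lambda)$, holomorphic in $(j,\delta)$. The QNM condition becomes

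$$
V_1(0)=-i(2n+1)+O(1/\lambda).
$$

By Eq. (A1), the left side is affine in $\delta$ with nonzero slope. Rouché's theorem gives a locally unique root $\delta=\delta_n(j)+O(1/\lambda)$, holomorphic in $j$.

Uniqueness joins these roots along any compact interval of spins. At $j=0$ we have $\Omega=1/\sqrt{27}$ and $V_1(0)=54\,\Omega\,\delta$. The root is then the $n$th Schwarzschild overtone, $\omega=[\lambda-i(n+\frac12)]/\sqrt{27}+O(1/\lambda)$, which identifies the label $n$. ∎

Equation (15) follows with $\gamma=a\delta_n$.
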